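\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\psiV}{\psi^{V}}

\title{\bf A short proof of the KPZ variance bounds for\\ interacting diffusions in equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
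We consider the stationary systems of $N$ interacting diffusions introduced by Landon, Noack and Sosoe as a generalization of the O'Connell-Yor polymer. We give a short proof of their theorem that the height function has variance of order $N^{2/3}$ in the characteristic direction. The comparison principle for scalar ODEs yields three pathwise inequalities for the height function. Both variance bounds follow by taking expectations in these inequalities with the Rains-EJS identity. The proof uses no derivatives of the solution in its parameters, no variance representation and no exit point estimates. It applies to a larger class of potentials, and we show that the curvature hypothesis of the original lower bound always holds.
\end{abstract}

\section{Introduction}

The stationary O'Connell-Yor polymer \cite{OY} is built from independent two-sided Brownian motions $B_0,\dots,B_N$ and a parameter $\theta>0$. With $s_N=t$, its partition function is
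\begin{equation}\label{eqn:OY}
\mathcal{Z}^\theta_{N,t}=\int_{-\infty<s_0\le\dots\le s_{N-1}\le t}
\e^{\theta s_0-B_0(s_0)+\sum_{j=1}^N(B_j(s_j)-B_j(s_{j-1}))}\,\dd s_0\cdots\dd s_{N-1}.
\end{equation}
When $t/N$ takes a characteristic value, $\log\mathcal{Z}^\theta_{N,t}$ has variance of order $N^{2/3}$, as predicted for the Kardar-Parisi-Zhang (KPZ) class. This is a theorem of Sepp\"al\"ainen and Valk\'o \cite{SV}, proved with the coupling method of \cite{CG,BCS}. Other arguments appear in \cite{MFSV,NS}.

The free energies $h_j(t)=\log\mathcal{Z}^\theta_{j,t}$ solve
\begin{equation}\label{eqn:intro}
\dd h_j=-V'(h_j-h_{j-1})\,\dd t+\dd B_j
\end{equation}
with $V(x)=\e^{-x}$. Landon, Noack and Sosoe \cite{LNS} extended the variance bounds to a class of convex potentials $V$ for which \eqref{eqn:intro} has a product invariant measure but no representation like \eqref{eqn:OY}. For the upper bound, they express the variance through a derivative of the height function in a boundary parameter, and then study the systems of ODEs satisfied by all first and second derivatives. For the lower bound, they construct a substitute for the polymer measure, prove tail estimates for its exit point, and apply these to a three-parameter height function.

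Their exit point estimates rest on an exponential identity. In last passage percolation it is due to Rains \cite{R}, and its probabilistic proof and use for tail bounds are due to Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. Combined with exit point estimates, it has since given all central moments in last passage percolation (Emrah, Georgiou and Ortmann \cite{EGO}) and tail bounds for \eqref{eqn:intro} (Landon and Sosoe \cite{LS}). Most recently, Ko{\l}odziejek, Sorensen and Zeng \cite{KSZ} treated a large family of lattice recursions, again by constructing a path measure and estimating its exit point.

The purpose of this paper is to prove both bounds of \cite{LNS} using only the height function itself. If $h$ and $\tilde h$ solve \eqref{eqn:intro} with the same noise, then Jensen's inequality shows that
\begin{equation}\label{eqn:two}
\tfrac12(h+\tilde h)\qquad\text{and}\qquad\eps^{-1}\log\big(\e^{\eps h}+\e^{\eps\tilde h}\big)
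\end{equation}
are supersolutions, the latter for small $\eps>0$. As a result, both positive and negative exponentials of the stationary height are bounded pathwise by sums of at most three terms. The Rains-EJS identity gives the expectation of each term exactly.

Several ingredients are not new. The identity for this model and its proof are taken from \cite[Section 6.1]{LNS}, where they are adapted from \cite{EJS}. Monotonicity in the parameters and convexity in the drift are established in \cite{LNS} by differentiation. The second expression in \eqref{eqn:two} reflects a convexity in exponential coordinates. Its lattice counterpart is the \emph{polymer convexity} of \cite[Section 6]{KSZ}, used there to control exit points, and it is related to the bound on the mixed derivative in \cite[Proposition 4.2]{LNS}. Our treatment of positive exponential moments is modeled on the upper tail arguments of \cite{EJS,LS}. The contribution here is to apply \eqref{eqn:two} directly to the heights, and to obtain the lower tail from the upper tail by midpoint convexity. This removes the derivatives, the path measure and the exit point from the proof. No result of the papers above is assumed.

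\section{Definition of model and statement of results}

Let $B_0,\dots,B_N$ be independent standard Brownian motions on $[0,\infty)$ and let $\theta>0$. The system studied in \cite{LNS} is
\begin{equation}\label{eqn:system}
\begin{cases}
\dd u_1=-V'(u_1)\,\dd t-\theta\,\dd t+\dd B_0+\dd B_1,\\
\dd u_j=(V'(u_{j-1})-V'(u_j))\,\dd t+\dd B_j-\dd B_{j-1},& 2\le j\le N.
\end{cases}
\end{equation}

\begin{definition}\label{def:V}
A smooth, convex, nonincreasing function $V:\rr\to[0,\infty)$ is \emph{admissible} if there are constants $c_0,c_1,C_1>0$ such that $V(x)\ge c_1x^2$ for $x\le -C_1$ and
\begin{equation}\label{eqn:c0}
-V'''(x)\ge c_0V''(x)\qquad\text{for all }x\in\rr.
\end{equation}
\end{definition}

\begin{remark}
The potentials of \emph{O'Connell-Yor type} in \cite{LNS} are the admissible ones that also satisfy $-V'''(x)\le c_0^{-1}V''(x)+C\mathbf{1}_{\{x\ge-C\}}$. We do not need this condition. For example, $V(x)=\exp(\e^{-x})$ is admissible but violates it.
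\end{remark}

Throughout, $V$ is admissible. Define the probability densities
\[
\nu_\theta(x):=\frac{\e^{-\theta x-V(x)}}{Z(\theta)},\qquad
\omega_\theta(x_1,\dots,x_N):=\prod_{j=1}^N\nu_\theta(x_j),\qquad
Z(\theta):=\int_\rr\e^{-\theta x-V(x)}\,\dd x.
\]
The function $Z$ is finite and smooth on $(0,\infty)$. Let $\psiV_k$ be the derivative of $\log Z$ of order $k+1$. Then $-\psiV_0(\theta)$, $\psiV_1(\theta)$ and $-\psiV_2(\theta)$ are the mean, variance and third central moment of $\nu_\theta$. The following basic fact from \cite{LNS} is reproved in Appendix \ref{a:wp}.

\begin{prop}\label{prop:wp}
For all initial data, the system \eqref{eqn:system} has a unique strong solution, defined for all times. The measure $\omega_\theta$ is invariant.
\end{prop}

\subsection{Observable and statement of results}

Let $u(0)$ have law $\omega_\theta$ and be independent of the Brownian motions. The \emph{height function} and its mean are
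\[
W^\theta_{N,t}:=\sum_{j=1}^Nu_j(t)-B_0(t)+\theta t,\qquad
m(\theta):=\ee[W^\theta_{N,t}]=\theta t-N\psiV_0(\theta).
\]
For $V(x)=\e^{-x}$, the height function has the law of $\log\mathcal{Z}^\theta_{N,t}$. Set
\begin{equation}\label{eqn:D}
D:=m'(\theta)=t-N\psiV_1(\theta),\qquad\sigma:=\max\{N^{1/3},|D|^{1/2}\}.
\end{equation}
The characteristic direction is $D=0$.

Fix a compact set $K\subset(0,\infty)$. The estimates below hold for all $\theta\in K$, $N\ge1$ and $t\ge0$. Unless stated otherwise, the positive constants $a,c,C$ depend only on $V$ and $K$. The upper bound is proven in Section \ref{sec:upper}.

\begin{theorem}\label{thm:upper}
There are $a,C>0$ such that
\begin{equation}\label{eqn:exp-moment}
\ee\big[\exp\big(a\,|W^\theta_{N,t}-m(\theta)|/\sigma\big)\big]\le C.
\end{equation}
In particular, $\Var(W^\theta_{N,t})\le C\sigma^2$. If $|t-N\psiV_1(\theta)|\le AN^{2/3}$, then
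\[
\Var(W^\theta_{N,t})\le C(1+A)N^{2/3}.
\]
\end{theorem}

The complementary statements of \cite{LNS} away from the characteristic direction are derived in Section \ref{sec:cor}. They play no role in the proofs of the two theorems.

\begin{cor}\label{cor:off}
We have $\Var(W^\theta_{N,t})\le|D|+CN^{2/3}$. If $t=t_N$ is such that $|D|/N^{2/3}\to\infty$, then $(W^\theta_{N,t}-m(\theta))/|D|^{1/2}$ converges in law to a standard Gaussian.
\end{cor}

The lower bound is proven in Section \ref{sec:lower}.

\begin{theorem}\label{thm:lower}
There is $c>0$ such that
\[
\Var(W^\theta_{N,t})\ge\max\big\{|t-N\psiV_1(\theta)|,\ cN^{2/3}\big\}.
\]
\end{theorem}

These two theorems contain \cite[Theorems 2.3 and 2.6]{LNS}. The lower bound is stated there under the additional hypothesis $\psiV_2(\theta)<0$. By Lemma \ref{lem:psi2}, this holds for every admissible $V$ and every $\theta>0$.

\section{Tools and techniques}

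\subsection{Couplings}

Write $f:=-V'$. By Definition \ref{def:V},
\begin{equation}\label{eqn:f}
f\ge0,\qquad f'\le0,\qquad f''+\eps f'\ge0\quad\text{for }0\le\eps\le c_0.
\end{equation}
In the variables $h_0(s)=\theta s-B_0(s)$ and $h_j=h_0+u_1+\dots+u_j$, the system \eqref{eqn:system} is equivalent to the triangular system of ODEs
\begin{equation}\label{eqn:h}
\frac{\dd}{\dd s}(h_j-B_j)=f(h_j-h_{j-1}),\qquad1\le j\le N.
\end{equation}
We consider \eqref{eqn:h} for fixed continuous paths $B_1,\dots,B_N$, which are the same for all solutions. The \emph{boundary data} of a solution are the continuous function $h_0$ and the numbers $h_1(0),\dots,h_N(0)$. Any boundary data determine a unique global solution (see Appendix \ref{a:wp}).

We use the two-parameter coupling of \cite{LNS}. Let $F_\eta$ be the distribution function of $\nu_\eta$. Let $q_1,\dots,q_N$ be independent uniform variables on $(0,1)$, independent of the Brownian motions. For $\eta,\theta>0$, define $W(\eta,\theta):=h_N(t)$, where $h$ solves \eqref{eqn:h} with boundary data
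\begin{equation}\label{eqn:data}
h_0(s)=\theta s-B_0(s),\qquad h_j(0)=\sum_{i=1}^jF_\eta^{-1}(q_i).
\end{equation}
We may take $W^\theta_{N,t}=W(\theta,\theta)$. If $\xi$ has law $\nu_\eta$, then $\partial_\eta F_\eta(x)=-\Cov(\xi,\mathbf{1}_{\{\xi\le x\}})\ge0$. Hence the data \eqref{eqn:data} are nonincreasing in $\eta$. They are clearly nondecreasing in $\theta$.

\subsection{Upper and lower bounds}

The Rains-EJS identity evaluates $\ee[\e^{\eps W(\eta,\theta)}]$ when $\eta=\theta+\eps$, and $\ee[\e^{-\eps W(\eta,\theta)}]$ when $\eta=\theta-\eps$. We need to pass from these two lines to the diagonal $\eta=\theta$.

In the O'Connell-Yor case, \eqref{eqn:h} is linear in the variables $\e^{h_j}$. Thus $\e^{W(\eta,\theta)}$ is a sum of two nonnegative terms, one not involving $\eta$ and one not involving $\theta$. In each term the missing parameter can be chosen so that the identity applies. For general $V$ we replace this decomposition by an inequality, Lemma \ref{lem:path}(iii), which allows the same choice.

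This controls the upper tail of $W(\eta,\theta)$ for all parameters near the diagonal. For the lower tail, consider $W(\theta,\theta)$, $W(\theta,\theta+\eps)$ and $W(\theta,\theta+2\eps)$. The identity prevents the middle value from being very small, and the upper tail bound prevents the last from being very large. By convexity, the first cannot be very small.

For the lower bound on the variance, monotonicity and the identity give a lower bound for $\ee[\e^{\eps(W(\theta,\theta)-m(\theta))}]$. When $\eps$ is of order $N^{-1/3}$, this bound exceeds $1$ by a positive constant, which rules out smaller fluctuations.

\section{Proof of upper bound}\label{sec:upper}

We use two lemmas, proven in Sections \ref{sec:comparison} and \ref{sec:ejs}. The first is deterministic.

\begin{lemma}\label{lem:path}
For all $\eta,\eta',\theta,\theta'>0$ and $0<\eps\le c_0$, the following hold.
\begin{itemize}
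\item[(i)] $W(\eta,\theta)$ is nonincreasing in $\eta$ and nondecreasing in $\theta$.
\item[(ii)] $2W\big(\eta,\frac{\theta+\theta'}{2}\big)\le W(\eta,\theta)+W(\eta,\theta')$.
\item[(iii)] $\e^{\eps W(\eta,\theta)}\le\e^{\eps W(\eta',\theta)}+\e^{\eps W(\eta,\theta')}$.
\end{itemize}
\end{lemma}

\begin{lemma}[Rains-EJS identity]\label{lem:ejs}
For all $\eta,\theta>0$,
\[
\ee\big[\e^{(\eta-\theta)W(\eta,\theta)}\big]=\exp\Big(\int_\theta^\eta m(s)\,\dd s\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $0<\eps\le\eps_0:=\min\{1,c_0,\frac12\min K\}$. For integers $-1\le k,l\le3$, set
\[
X:=W(\theta,\theta)-m(\theta),\qquad
Y_{k,l}:=\eps\big(W(\theta+k\eps,\theta+l\eps)-m(\theta)\big),
\]
so that $Y_{0,0}=\eps X$. All parameters lie in the interval $J:=[\frac12\min K,\,3+\max K]$. For $-1\le k\le2$, Lemma \ref{lem:ejs} gives
\begin{equation}\label{eqn:I}
\ee[\e^{Y_{k+1,k}}]=\e^{I_k},\qquad
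\ee[\e^{-Y_{k,k+1}}]=\e^{-I_k},\qquad
I_k:=\int_{k\eps}^{(k+1)\eps}\big(m(\theta+s)-m(\theta)\big)\,\dd s.
\end{equation}
We have $m'(\theta)=D$, and $|m''|=N|\psiV_2|\le CN$ on $J$. By Taylor's theorem,
\[
|I_k|\le R:=C(|D|\eps^2+N\eps^3).
\]
Lemma \ref{lem:path}(iii) and \eqref{eqn:I} now give
\begin{equation}\label{eqn:pos}
\ee[\e^{Y_{0,k}}]\le\ee[\e^{Y_{k+1,k}}]+\ee[\e^{Y_{0,-1}}]\le2\e^R,\qquad k=0,2.
\end{equation}
By Lemma \ref{lem:path}(ii), we have $-\frac13Y_{0,0}\le\frac23(-Y_{0,1})+\frac13Y_{0,2}$. Convexity of the exponential, \eqref{eqn:I} and \eqref{eqn:pos} then give
\begin{equation}\label{eqn:neg}
\ee[\e^{-Y_{0,0}/3}]\le\tfrac23\,\ee[\e^{-Y_{0,1}}]+\tfrac13\,\ee[\e^{Y_{0,2}}]\le2\e^R.
\end{equation}
Since $\e^{|y|/3}\le\e^y+\e^{-y/3}$, we have shown that
\begin{equation}\label{eqn:mgf}
\ee\big[\e^{\eps|X|/3}\big]\le4\exp\big(C(|D|\eps^2+N\eps^3)\big),\qquad0<\eps\le\eps_0.
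\end{equation}
As $\sigma\ge1$, we may take $\eps=\eps_0/\sigma$. Then $|D|\eps^2\le1$ and $N\eps^3\le1$, which proves \eqref{eqn:exp-moment} with $a=\eps_0/3$. The variance bounds follow from $y^2\le2\e^{|y|}$.
\end{proof}

\begin{remark}
Suppose that $|D|\le AN^{2/3}$ and $1\le s\le N^{2/3}$. Apply Markov's inequality to \eqref{eqn:mgf} with $\eps=\delta s^{1/2}N^{-1/3}$ and $\delta$ small. This gives $\pp[|X|\ge sN^{1/3}]\le4\e^{-cs^{3/2}}$, where $c$ also depends on $A$. Tail bounds of this form were obtained in \cite{LS} using exit point estimates.
\end{remark}

\section{Proofs of auxiliary results}

\subsection{Comparison principle; proof of Lemma \ref{lem:path}}\label{sec:comparison}

\begin{prop}\label{prop:comp}
Let $\Phi(x,y)=\frac12(x+y)$, or let $\Phi(x,y)=\eps^{-1}\log(\e^{\eps x}+\e^{\eps y})$ with $0<\eps\le c_0$. Let $g,h,\tilde h$ be solutions of \eqref{eqn:h}. If
\[
g_j(s)\le\Phi\big(h_j(s),\tilde h_j(s)\big)
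\]
holds whenever $j=0$ or $s=0$, then it holds for all $0\le j\le N$ and $s\ge0$.
\end{prop}

\begin{proof}
Set $H_j:=\Phi(h_j,\tilde h_j)$. Fix $j\ge1$ and write $u:=h_j-h_{j-1}$ and $\tilde u:=\tilde h_j-\tilde h_{j-1}$. Since $\Phi(x+b,y+b)=\Phi(x,y)+b$, the function $H_j-B_j=\Phi(h_j-B_j,\tilde h_j-B_j)$ is $C^1$. We claim that
\begin{equation}\label{eqn:super}
\frac{\dd}{\dd s}(H_j-B_j)=pf(u)+(1-p)f(\tilde u)\ge f(H_j-H_{j-1}),\qquad p:=\partial_x\Phi(h_j,\tilde h_j).
\end{equation}
The equality is the chain rule. For the first choice of $\Phi$, we have $p=\frac12$ and $H_j-H_{j-1}=\frac12(u+\tilde u)$, so the inequality is the convexity of $f$.

For the second choice, $p=\e^{\eps(h_j-H_j)}$ and $1-p=\e^{\eps(\tilde h_j-H_j)}$. Therefore
\[
p\,\e^{-\eps u}+(1-p)\,\e^{-\eps\tilde u}
=\e^{-\eps H_j}\big(\e^{\eps h_{j-1}}+\e^{\eps\tilde h_{j-1}}\big)
=\e^{-\eps(H_j-H_{j-1})}.
\]
Write $f(x)=G(\e^{-\eps x})$. At $r=\e^{-\eps x}$ we have $G''(r)=(f''(x)+\eps f'(x))/(\eps r)^2\ge0$ by \eqref{eqn:f}. The inequality in \eqref{eqn:super} is now the convexity of $G$.

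We conclude by induction on $j$. Assume that $g_{j-1}\le H_{j-1}$ at all times. The function $w:=g_j-H_j$ is $C^1$ and $w(0)\le0$. Whenever $w>0$ we have $g_j-g_{j-1}>H_j-H_{j-1}$. Since $f$ is nonincreasing, at such times
\[
w'\le f(g_j-g_{j-1})-f(H_j-H_{j-1})\le0.
\]
Hence $w$ never becomes positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Taking the first $\Phi$ and $h=\tilde h$ shows that solutions are nondecreasing functions of their boundary data. This gives (i). The same $\Phi$ gives (ii), because the data \eqref{eqn:data} are affine in $\theta$.

For (iii), use the second $\Phi$, and let $g$, $h$, $\tilde h$ have parameters $(\eta,\theta)$, $(\eta',\theta)$, $(\eta,\theta')$ respectively. Then $g_0=h_0$, and $g_j(0)=\tilde h_j(0)$ for all $j$. Since $\Phi(x,y)\ge\max\{x,y\}$, Proposition \ref{prop:comp} applies.
\end{proof}

\subsection{The Rains-EJS identity; proof of Lemma \ref{lem:ejs}}\label{sec:ejs}

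We follow \cite{EJS,LNS}. Let $\lambda:=\eta-\theta$. Write $W(\eta,\theta)=S+\theta t-B_0(t)$, where $S=\sum_{j=1}^Nu_j(t)$ and $u_j=h_j-h_{j-1}$. Then
\[
\e^{\lambda W(\eta,\theta)}=\e^{(\eta^2-\theta^2)t/2}\cdot\e^{-\lambda B_0(t)-\lambda^2t/2}\cdot\e^{\lambda S}.
\]
Use the middle factor as a probability density. By the Cameron-Martin theorem, $\tilde B_0(s):=B_0(s)+\lambda s$ is a Brownian motion on $[0,t]$ under the new measure. It is independent of $B_1,\dots,B_N$ and the $q_i$, whose joint law is unchanged.

Now $h_0(s)=\eta s-\tilde B_0(s)$, so $u$ solves \eqref{eqn:system} with parameter $\eta$ and initial law $\omega_\eta$. By Proposition \ref{prop:wp}, $u(t)$ has law $\omega_\eta$ under the new measure. Since $\int\e^{\lambda x}\nu_\eta(x)\,\dd x=Z(\theta)/Z(\eta)$, we obtain
\[
\ee\big[\e^{\lambda W(\eta,\theta)}\big]
=\e^{(\eta^2-\theta^2)t/2}\Big(\frac{Z(\theta)}{Z(\eta)}\Big)^N
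=\exp\Big(\int_\theta^\eta\big(st-N\psiV_0(s)\big)\,\dd s\Big),
\]
as claimed. \qed

\subsection{Proof of Corollary \ref{cor:off}}\label{sec:cor}

We shift time, as in \cite{LNS}. Write $X_s:=W^\theta_{N,s}-\ee[W^\theta_{N,s}]$ and $t_0:=N\psiV_1(\theta)$. Theorem \ref{thm:upper} gives $\Var(X_{t_0})\le CN^{2/3}$, so we may assume that $r:=|D|=|t-t_0|>0$. Let $T:=\max\{t,t_0\}$ and $\zeta:=B_0(r)$. The vector $u(r)$ has law $\omega_\theta$ and is independent of the Brownian increments after time $r$. Restarting the system at that time shows that
\begin{equation}\label{eqn:shift}
X_T+\zeta\stackrel{d}{=}X_{T-r},\qquad\{T,T-r\}=\{t,t_0\}.
\end{equation}
Thus $X_t$ is distributed as $\pm\zeta$ plus a variable with the law of $X_{t_0}$. This gives the Gaussian limit.

By \eqref{eqn:shift}, we also have $\Var(X_{T-r})-\Var(X_T)=r+2\ee[X_T\zeta]$. For the variance bound it therefore suffices to show that $-r\le\ee[X_T\zeta]\le0$. Write $B_0(s)=\beta(s)+\zeta\min\{s/r,1\}$, where the process $\beta$ is independent of $\zeta$. Fix $\beta$, $u(0)$ and $B_1,\dots,B_N$, and increase $\zeta$ by $\delta>0$. The boundary data change by amounts in $[-\delta,0]$. Solutions of \eqref{eqn:h} are monotone in the boundary data, and adding a constant to a solution gives a solution. So $X_T$ also changes by an amount in $[-\delta,0]$.

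Hence $X_T$ is nonincreasing in $\zeta$ and $X_T+\zeta$ is nondecreasing in $\zeta$. Integrating first in $\zeta$, we get $\ee[X_T\zeta]\le0\le\ee[(X_T+\zeta)\zeta]=\ee[X_T\zeta]+r$. \qed

\section{Lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We keep the notation of Section \ref{sec:upper}. By Lemma \ref{lem:psi2} and compactness, there is $\kappa>0$ such that $m''=-N\psiV_2\ge\kappa N$ on $J$. Hence
\[
I_0\ge\tfrac12D\eps^2+\tfrac16\kappa N\eps^3,\qquad
I_{-1}\ge-\tfrac12D\eps^2+\tfrac16\kappa N\eps^3.
\]
Lemma \ref{lem:path}(i) gives $\eps X\ge\max\{Y_{1,0},Y_{0,-1}\}$. By \eqref{eqn:I},
\[
\ee[\e^{\eps X}]\ge\max\{\e^{I_0},\e^{I_{-1}}\}\ge1+\tfrac12|D|\eps^2+\tfrac16\kappa N\eps^3.
\]
Since $\ee[X]=0$ and $\e^y\le1+y+\frac12y^2\e^{|y|}$, it follows that
\begin{equation}\label{eqn:lower}
|D|+\tfrac13\kappa N\eps\le\ee\big[X^2\e^{\eps|X|}\big],\qquad0<\eps\le\eps_0.
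\end{equation}
Let $\eps\to0$. Dominated convergence, justified by \eqref{eqn:exp-moment}, yields $\Var(X)\ge|D|$.

Next take $\eps=a/(4\sigma)$, where $a=\eps_0/3$. One of $|D|$ and $N/\sigma$ equals $\sigma^2$, so the left side of \eqref{eqn:lower} is at least $c\sigma^2$. By Cauchy-Schwarz and \eqref{eqn:exp-moment}, the right side is at most
\[
\ee[X^2]^{1/2}\,\ee\big[X^2\e^{a|X|/(2\sigma)}\big]^{1/2}\le C\sigma\Var(X)^{1/2}.
\]
Therefore $\Var(X)\ge c\sigma^2\ge cN^{2/3}$.
\end{proof}

\appendix

\section{Well-posedness and invariant measure}\label{a:wp}

Here we prove Proposition \ref{prop:wp}.

\subsection{Well-posedness}

We solve \eqref{eqn:h} successively for $j=1,\dots,N$. Given a continuous $h_{j-1}$, the function $x=h_j-B_j$ must satisfy $x'(s)=f(x(s)+b(s))$, where $b=B_j-h_{j-1}$ is continuous. As $f$ is smooth, there is a unique local solution. Since $f\ge0$, this solution is nondecreasing. Since $f$ is nonincreasing, it follows that $0\le x'(s)\le f(x(0)+b(s))$, and so the solution is global. By Picard iteration, its value at time $s$ is a measurable function of the boundary data and the Brownian paths up to time $s$.

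\subsection{Invariant measure}

We use Echeverr\'{\i}a's criterion \cite{E} (see also \cite[Theorem 4.9.17]{EK}) in the following form. Consider an SDE on $\rr^N$ with smooth drift, constant diffusion matrix and generator $L$, whose solutions do not explode. If a probability measure $\mu$ satisfies $\int L\varphi\,\dd\mu=0$ for all $\varphi\in C_c^\infty(\rr^N)$, then $\mu$ is invariant.

Let $\partial_j=\partial/\partial x_j$ and $b_j=f(x_j)$ for $1\le j\le N$. Set $\partial_0=\partial_{N+1}=0$ and $b_0=b_{N+1}=\theta$. The generator of \eqref{eqn:system} is
\[
L=\sum_{j=0}^N\big(\tfrac12\Gamma_j^2+b_j\Gamma_j\big),\qquad\Gamma_j:=\partial_j-\partial_{j+1}.
\]
For $0\le j\le N+1$ we have $\partial_j\omega_\theta=(b_j-\theta)\omega_\theta$. Hence $\Gamma_j\omega_\theta=(b_j-b_{j+1})\omega_\theta$ for $0\le j\le N$. With $\alpha_j:=\partial_jb_j+b_j^2$, the formal adjoint satisfies
\[
L^*\omega_\theta=-\frac12\sum_{j=0}^N\Gamma_j\big((b_j+b_{j+1})\omega_\theta\big)
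=-\frac{\omega_\theta}{2}\sum_{j=0}^N(\alpha_j-\alpha_{j+1})=0,
\]
because $\alpha_0=\alpha_{N+1}=\theta^2$. Integration by parts shows that the criterion applies. \qed

\section{Strict negativity of \texorpdfstring{$\psiV_2(\theta)$}{psi2}}

The non-strict inequality $\psiV_2\le0$ is proved in \cite{LNS} by a dynamical argument. The lemma below is a version of the principle that a convex rate produces a convex flux; see Bal\'azs and Sepp\"al\"ainen \cite{BS}, and \cite[Proposition 7.2]{KSZ} for lattice recursions. The proof is the classical sign-change argument.

\begin{lemma}\label{lem:psi2}
If $V$ is admissible, then $\psiV_2(\theta)<0$ for all $\theta>0$.
\end{lemma}

\begin{proof}
Let $\xi$ have law $\nu_\theta$, with mean $\mu$ and central moments $\mu_2,\mu_3$. We must show that $\mu_3>0$. The quadratic
\[
Q(x):=(x-\mu)^2-\frac{\mu_3}{\mu_2}(x-\mu)-\mu_2
\]
is orthogonal to all affine functions in $L^2(\nu_\theta)$. It has two distinct real roots, because $Q(\mu)<0$. Let $\ell$ be the affine function that agrees with $f$ at these roots. Since $f$ is convex, $(f-\ell)Q\ge0$ everywhere. This product is not identically zero. Otherwise $f$ would be affine and nonnegative, hence constant, contradicting the growth of $V$ at $-\infty$. Using $\nu_\theta'=(f-\theta)\nu_\theta$, we find
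\[
0<\int(f-\ell)Q\,\nu_\theta\,\dd x=\int(f-\theta)Q\,\nu_\theta\,\dd x
=\int Q\,\nu_\theta'\,\dd x=-\ee[Q'(\xi)]=\frac{\mu_3}{\mu_2}.
\]
The boundary terms vanish because $\nu_\theta$ decays at least exponentially at $\pm\infty$. The integrals converge absolutely because $f$ is monotone, so that $Q\nu_\theta'$ does not change sign near either end of the line.
\end{proof}

\end{document}
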